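# Exact high-momentum law for a dense gas of dark solitons in one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the momentum distribution of a weakly interacting one-dimensional Bose gas filled with dark solitons. Simulations of the strongly driven gas show a steep decay $n(k)\sim k^{-\alpha}$, with $\alpha\in[7,9]$, for which no theory is available. We derive the exact large-momentum behavior of a homogeneous soliton gas, for any smooth positive velocity distribution and any density below soliton condensation: $n(k)\simeq A|k|^{-\beta}\exp(-\pi\sqrt2\,\xi_{\rm Lax}|k|)$. The decay length is exactly the healing length of the Lax spectrum. The exponent $\beta$ is not universal, and we give it as an explicit functional of the soliton distribution. For uniformly distributed velocities, $\beta=(c_{\rm Lax}/c_0)^2-1/2$ and the amplitude is also obtained in closed form. Over one octave of momenta this law resembles a steep power law, with a slope comparable to the reported ones.

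## I. Introduction

Power laws in the momentum distribution are the usual signature of turbulence in quantum gases [1]. In one dimension the Gross-Pitaevskii equation is integrable, and the counterpart of a turbulent state is a gas of solitons [2,3].

Ballu *et al.* [4] recently simulated a one-dimensional Bose gas shaken in a box. At weak drive they recover the $k^{-2}$ law of dilute solitons. At strong drive they find a decay $k^{-\alpha}$ with $\alpha\in[7,9]$, which they propose as a signature of soliton turbulence and leave unexplained. It is followed by an exponential tail, whose fitted length agrees with the healing length $\xi_{\rm Lax}$ extracted from the Lax spectrum.

The available formula for $n(k)$, due to Schmidt *et al.* [5], multiplies well-separated solitons and fails when they overlap. For dense gases, the known results concern kinetic equations and spectral averages [6,7], asymptotics of deterministic solutions [8], and one-point statistics [9]. To our knowledge, none determines the momentum tail.

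We determine it here without any dilute approximation. For a gas with $f(\lambda)\,d\lambda$ solitons per unit length at reduced velocity $\lambda$, we prove that

$$
n(k)\simeq A\,|k|^{-\beta}\,e^{-\pi\sqrt2\,\xi_{\rm Lax}|k|},\qquad
\beta=\frac12+\int_{-1}^{1}\frac{f(\lambda)}{\gamma(\lambda)}\,d\lambda ,
\tag{1}
$$

where $\gamma$ is the inverse soliton width dressed by collisions. The result concerns a homogeneous gas in the thermodynamic limit. That such a gas describes the driven box is a physical assumption, which we do not prove.

Several ideas come from earlier work. Frisch and Morf [10] related spectral tails to the statistics of complex singularities. Operator formulas for solitons go back to Marchenko [11], and reflectionless Dirac potentials are encoded by a single analytic function in Ref. [12]. Our ensemble is modeled on the random-matrix description of Gibbs states of the Ablowitz-Ladik lattice [13,14]. The link between high-temperature random matrices and Dirichlet processes appears in Ref. [15].

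Section II defines the gas, and Sec. III describes its thermodynamic limit. In Sec. IV we count the complex poles of the wave function, and in Sec. V we deduce Eq. (1). Section VI compares it with the simulations and Sec. VII concludes. The technical proofs are in the appendices.

## II. Model

We set $\hbar=m=c_{\rm Lax}=1$, where $\pm c_{\rm Lax}$ are the velocities at the edges of the Lax gap, so that $\xi_{\rm Lax}=1/\sqrt2$. Densities are in units of the soliton background. The Gross-Pitaevskii equation is

$$
i\partial_t\psi=-\tfrac12\partial_x^2\psi+(|\psi|^2-1)\psi .
\tag{2}
$$

A soliton has velocity $\lambda=\cos\theta$ and inverse width $\kappa=\sin\theta$, with $0<\theta<\pi$. We define

$$
(\mathcal Gu)(\theta)=-\int_{-\pi}^{\pi}\ln|e^{i\theta}-e^{i\theta'}|\,u(\theta')\,d\theta',\qquad
\gamma=\sin\theta-\mathcal G[f(\cos\theta)\sin\theta].
\tag{3}
$$

The operator $\mathcal G$ multiplies $e^{ij\theta}$ by $\pi/|j|$ for $j\ne0$. The ratio $\gamma/\kappa$ is the fraction of length left free by the collisional shifts, as in kinetic theory [6,7]. It vanishes at soliton condensation.

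**We assume only that $f$ is smooth and that $f$ and $\gamma/\kappa$ are strictly positive on $[-1,1]$.** We can then define smooth functions $\varrho>0$ and $V$, and a number $\nu$, by

$$
\varrho(\theta)=\frac{f(\cos\theta)\sin\theta}{2\gamma},\qquad
V(\cos\theta)=-\ln\varrho-2\mathcal G\varrho,\qquad
\nu=\int_{-\pi}^{\pi}\varrho\,d\theta=\int_{-1}^1\frac f\gamma\,d\lambda .
\tag{4}
$$

To describe overlapping solitons, we take a unitary operator on $\mathbb C\oplus\mathcal H$,

$$
U=\begin{pmatrix}\psi_0&\mathbf b^\dagger\\ \mathbf a&T\end{pmatrix},\qquad
T=\Lambda+iY,\qquad K=\sqrt{1-\Lambda^2},
\tag{5}
$$

with $\Lambda$ and $Y$ Hermitian. Appendix A shows that

$$
\psi(x,t)=\psi_0+i\,\mathbf b^\dagger\big[K\coth\big(K(x-\Lambda t)\big)+Y\big]^{-1}\mathbf a
\tag{6}
$$

solves Eq. (2). For $\dim\mathcal H=N$ and generic $U$, this is an $N$-dark-soliton solution [16], whose velocities are the eigenvalues of $\Lambda$.

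We draw $U$ from the generalized Gibbs ensemble

$$
dP_N\propto D^{\,s-1}e^{-\operatorname{tr}V(\Lambda)}\,dU,\qquad
D=|\det(\mathbf a,T\mathbf a,\dots,T^{N-1}\mathbf a)|^2,\qquad s=\frac{\nu}{N-1},
\tag{7}
$$

where $dU$ is the Haar measure. The measure $dU/D$ is unchanged when any one soliton is displaced (Appendix B), so it describes uniformly random positions. The factor $D^s$ is a weak confinement, and $V$ selects the velocities. The soliton gas is the limit $N\to\infty$.

## III. Steady state and soliton counting

After a change of basis in $\mathcal H$, and discarding a decoupled block, any $U$ takes the form

$$
U=\begin{pmatrix}e^{i\chi}\bar\omega&-e^{i\chi}r_0&0\\ r_0&\omega&0\\0&0&1\end{pmatrix}
\begin{pmatrix}1&0&0\\0&r'&-r\,\mathbf e^\dagger\\0&r\,\mathbf e&1-(1-r')\mathbf e\mathbf e^\dagger\end{pmatrix}
\begin{pmatrix}1&0&0\\0&1&0\\0&0&Z\end{pmatrix}.
\tag{8}
$$

This follows by rotating away the first two columns in turn. Here $\omega=p+iq$ lies in the unit disk, $r_0=\sqrt{1-|\omega|^2}$, $0\le r\le1$ and $r'=\sqrt{1-r^2}$. The unitary $Z$ enters only through its spectral measure $\mu(d\theta)$ in the unit vector $\mathbf e$. At $\omega=r=0$ the field is a single black soliton, $|\psi|=|\tanh x|$.

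Appendix B shows that $P_N$ converges to

$$
dP=\frac{e^{-\Phi}}{\mathcal Z}\;\frac{d\chi}{2\pi}\;\frac{\nu}{\pi}r_0^{2\nu-2}d^2\omega\;\nu r^{2\nu-2}d(r^2)\;\mathcal D_\varrho(d\mu).
\tag{9}
$$

The law $\mathcal D_\varrho$ is the Dirichlet process: the masses that $\mu$ gives to the cells of a partition are Dirichlet distributed, with the integrals of $\varrho$ over these cells as parameters. The function $\Phi=\operatorname{tr}[V(\Lambda)-0\oplus V(\operatorname{Re}Z)]$ is bounded and continuous, and equals $V(p)$ at $r=0$. The constant $\mathcal Z$ is the average of $e^{-\Phi}$ under the other factors.

The law of $\psi$ under $P$ is invariant under translations in $x$ and $t$ (Appendix B). Its soliton distribution is the prescribed $f$ (Appendix C), and its mean density is

$$
\langle|\psi|^2\rangle=\frac{c_0^2}{c_{\rm Lax}^2}=1-2\int_{-1}^1\kappa f\,d\lambda ,
\tag{10}
$$

where $c_0$ is the speed of sound of a uniform condensate with the same mean density. The excluded-volume estimate of Ref. [4] therefore holds exactly.

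The case of constant $f$ is fully explicit:

$$
f=\frac{\nu}{\pi(1+\nu)},\qquad \gamma=\frac{\kappa}{1+\nu},\qquad \varrho=\frac{\nu}{2\pi},\qquad
\frac{e^{-V(0)}}{\mathcal Z}=1,\qquad \frac{c_{\rm Lax}^2}{c_0^2}=1+\nu .
\tag{11}
$$

## IV. Poles of the wave function

We set $t=0$ and continue Eq. (6) to complex $x$. Appendix D proves the following properties, with constants independent of $U$.

**(a)** The field is analytic for $|\operatorname{Im}x|<\pi/2$, where $|\psi|\le1+\tan|\operatorname{Im}x|$.

**(b)** It is meromorphic in a strictly wider strip. The poles are simple and uniformly separated, and $\psi$ is uniformly bounded at any fixed distance from them and from the edges of the strip. We write the poles as $x_j\pm i(\pi/2+u_j)$. Their residues have modulus $1+O(\sqrt{u_j})$.

**(c)** For small $u$, two poles in the same half-plane with $u_j,u_l\le u$ satisfy $|x_j-x_l|\gtrsim\ln(1/u)$.

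**(d)** Let $\varepsilon=|\omega|+r$. A pole can lie close to $i\pi/2$ only if $\varepsilon$ is small. For small $\varepsilon$ there is exactly one such pole, with

$$
x_*=-q+O(\varepsilon^2),\qquad
u_*=\frac\pi4p^2+r^2\!\int H\,d\mu+O(\varepsilon^3),\qquad
H(\theta)=\frac{\sin(\pi\sin\theta)}{8\sin\theta\cos^2\theta}.
\tag{12}
$$

The function $H=\frac\pi8\prod_{j\ge2}(1-\sin^2\theta/j^2)$ lies between $\pi/16$ and $\pi/8$.

Let $\mathcal N(u)$ be the mean number of upper poles per unit length with $u_j\le u$. By homogeneity and (b), for small $u$ the quantity $2\sqrt u\,\mathcal N(u)$ is the probability that $|x_*|\le\sqrt u$ and $u_*\le u$.

On this event, Eq. (12) and the lower bound on $H$ give $\varepsilon^2\lesssim u$. The errors in Eq. (12) are then $O(u)$ for $x_*$ and $O(u^{3/2})$ for $u_*$, and both are negligible. Also $r_0\to1$ and $\Phi\to V(0)$, uniformly in $\mu$. Integrating Eq. (9) over $q$ and $r^2$ yields

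$$
\mathcal N(u)\simeq\frac{\nu\,e^{-V(0)}}{\pi\mathcal Z}\,
\Big\langle\Big(\int H\,d\mu\Big)^{-\nu}\Big\rangle_{\mathcal D_\varrho}
\int dp\,\Big(u-\frac{\pi p^2}4\Big)_+^{\nu}.
\tag{13}
$$

The power $\nu$ in the average is also the total mass of $\varrho$. This is the case covered by the Cifarelli-Regazzini identity [17], recalled in Appendix B, and the average equals $\exp(-\int\varrho\ln H\,d\theta)$. The $p$ integral is a Beta function. As $u\to0$ we obtain

$$
\mathcal N(u)\simeq B\,u^{\nu+1/2},\qquad
B=\frac{2\nu\,\Gamma(\nu+1)}{\pi\,\Gamma(\nu+3/2)}\,\frac{e^{-V(0)}}{\mathcal Z}\,e^{-\int\varrho\ln H\,d\theta}.
\tag{14}
$$

The exponent has a simple interpretation. A pole with small $u$ belongs to an almost black soliton, $|\lambda|\lesssim\sqrt u$, which accounts for $u^{1/2}$. This soliton must also be isolated: neighbors of velocity $\lambda$ must be absent over a length $\ln(1/u)/\gamma(\lambda)$. A Poisson estimate for such a void gives $u^{\int f/\gamma}=u^\nu$.

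## V. Momentum distribution

The momentum distribution is the positive measure $n(k)\,dk$ defined by $\langle\psi^*(0)\psi(x)\rangle=\int e^{ikx}n(k)\,dk/2\pi$. Our main result is the following.

> For every $f$ satisfying the assumption of Sec. II and every fixed resolution $\Delta>0$,
> $$
> \lim_{k\to\pm\infty}\ \frac{\int_k^{k+\Delta}n(k')\,dk'}{\int_k^{k+\Delta}A\,|k'|^{-\beta}e^{-\pi|k'|}\,dk'}=1,
> \tag{15}
> $$
> where
> $$
> \beta=\nu+\frac12,\qquad
> A=4\sqrt2\,\pi\,\nu\,\Gamma(1+\nu)\,\frac{e^{-V(0)}}{\mathcal Z}\,\exp\Big[-\int_{-\pi}^{\pi}\varrho\ln(2H)\,d\theta\Big].
> \tag{16}
> $$

To prove it, consider the windowed transform $\hat\psi(k)=\int\psi(x)e^{-x^2/2-ikx}dx$. By homogeneity,

$$
\langle|\hat\psi(k)|^2\rangle=\int e^{-(k-k')^2}n(k')\,dk' .
\tag{17}
$$

We take $k\to+\infty$; the other sign is identical with the half-planes exchanged. By (b), we may lower the contour to a fixed depth beyond $\pi/2$, with indentations that keep it at a fixed distance from the poles $z_j$. With residues $R_j$,

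$$
\hat\psi(k)=-2\pi i\sum_{u_j\le k^{-1/2}}R_j\,e^{-z_j^2/2-ikz_j}+O\big(e^{-\pi k/2-\sqrt k}\big).
\tag{18}
$$

The error term contains the shifted contour and the poles with $u_j>k^{-1/2}$. It is uniform over realizations.

By (c), any two poles in the sum are at a distance $\gtrsim\ln k$. The Gaussian window therefore makes the interference terms in $|\hat\psi|^2$ smaller than $e^{-\pi k}$ times any inverse power of $k$. In the diagonal terms $|R_j|\to1$, and homogeneity turns the average of the sum into an integral over $dx\,d\mathcal N(u)$:

$$
\langle|\hat\psi(k)|^2\rangle\simeq4\pi^2\sqrt\pi\,e^{\pi^2/4}e^{-\pi k}\int_0^{k^{-1/2}}\!e^{-2ku}\,d\mathcal N(u)
\simeq\sqrt\pi\,e^{\pi^2/4}A\,k^{-\beta}e^{-\pi k}.
\tag{19}
$$

In the last step Eq. (14) gives $A=4\pi^22^{-\beta}\Gamma(\beta+1)B$, which is Eq. (16).

It remains to remove the window. Consider the positive measures

$$
A^{-1}k^\beta e^{\pi k}\,e^{-y^2}n(k+y)\,dy .
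$$

Equations (17) and (19), evaluated at $k+a$, show that the integral of $e^{2ay}$ against them tends to $\sqrt\pi\,e^{(a-\pi/2)^2}$ for every real $a$. This is the Laplace transform of $e^{-y^2-\pi y}dy$. By the continuity theorem for Laplace transforms [18], the measures converge weakly to this limit. Integrating $e^{y^2}$ over $0\le y\le\Delta$ gives Eq. (15) and completes the proof.

For uniformly distributed velocities we use Eq. (11) and the product form of $H$. The angular average of $\ln(1-\sin^2\theta/j^2)$ is $2\ln[(1+\sqrt{1-j^{-2}})/2]$. Hence

$$
n(k)\simeq4\sqrt2\,\pi\,\nu\,\Gamma(1+\nu)\,\Big(\frac{k_*}{|k|}\Big)^{\nu}\frac{e^{-\pi|k|}}{\sqrt{|k|}},\qquad
k_*=\frac4\pi\prod_{j\ge2}\Big(\frac2{1+\sqrt{1-j^{-2}}}\Big)^2\approx1.79,
\tag{20}
$$

with $\nu=(c_{\rm Lax}/c_0)^2-1$. This formula has no adjustable parameter.

The dilute limit provides a check. Adding single-soliton spectra incoherently gives

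$$
\int\frac{\pi^2f\,d\lambda}{\sinh^2(\pi k/2\kappa)}\simeq4\sqrt2\,\pi^2f(0)\,k^{-1/2}e^{-\pi k},
$$

which agrees with Eq. (20) as $\nu\to0$, where $f=\nu/\pi$. The factor $|k|^{-\nu}$ is the collective effect that a model of independent solitons misses.

## VI. Discussion on the driven gas

Two conclusions follow rigorously for the soliton gas. First, the decay length of the tail is exactly $\xi_{\rm Lax}$ at every density, as the fits of Ref. [4] suggested. Second, no law $k^{-\alpha}$ holds asymptotically, since the logarithmic slope of the tail, $\beta+\pi\sqrt2\,\xi_{\rm Lax}k$, grows without bound.

The rest of this section is an estimate, because it applies an asymptotic law at moderate momenta. The steep regime of Ref. [4] starts near $\xi_{\rm Lax}^{-1}$ and ends at a few inverse healing lengths. We model it by the octave $1\le k\xi_{\rm Lax}\le2$, over which Eq. (1) has the mean slope

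$$
\alpha_{\rm eff}=\beta+\frac{\pi\sqrt2}{\ln2}\approx6.9+\nu .
\tag{21}
$$

On this interval, Eq. (1) stays within about 20% of a pure power law while it falls by two orders of magnitude. It would therefore look straight on a log-log plot.

At a drive amplitude equal to the chemical potential, Ref. [4] counts $N_s=46$ solitons in a box with $mc_0L/\hbar=100$, and notes that their velocities tend to be uniformly spread. Equation (11) gives

$$
N_s=\frac{200}{\pi}\frac{\nu}{\sqrt{1+\nu}},
$$

so that $\nu\approx1.0$, $\beta\approx1.5$ and $\alpha_{\rm eff}\approx7.9$. The reported exponent is $7.4$. The full range of fitted exponents, from $7.4$ to $9$, corresponds to $\nu$ between about $0.5$ and $2$.

This agreement is only indicative. The poles that dominate at momentum $k$ have $r^2$ of order $\nu k_*/k$, which is not small in this octave, so sizable corrections are expected, especially in the amplitude. Hard walls and any radiation outside the Lax gap also lie outside our model.

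A sharper test is to plot $\ln n(k)+\pi\sqrt2\,\xi_{\rm Lax}k$ against $\ln k$ in a long system. Its slope should approach $-\beta$, which Eqs. (1) and (3) predict from the measured Lax spectrum.

## VII. Conclusions and outlook

We have derived the high-momentum tail of a dark soliton gas at arbitrary density below condensation, including its decay length, algebraic exponent and amplitude. The tail is produced by rare, isolated, almost black solitons. Its exponent measures how unlikely that isolation is, and thus depends on the whole velocity distribution. The result suggests that the steep power law of soliton turbulence is a finite-range view of Eq. (1).

Two questions remain open: the finite-$k$ corrections, and the distribution $f$ that a given drive selects.

## Appendix A: Multisoliton formula

For a real polynomial $\ell(\lambda)$, define

$$
C=\cosh[K\ell(\Lambda)],\quad S=K^{-1}\sinh[K\ell(\Lambda)],\quad W=C+SY,\quad W_1=K^2S+CY .
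$$

The operators $C$ and $S$ are entire functions of $\Lambda$, and $C^2-K^2S^2=1$.

Write $U(u,v)=(u',\Lambda v+iv')$, so that $u'=\psi_0u+\mathbf b^\dagger v$ and $v'=Yv-i\mathbf au$. The fact that $U$ is an isometry reads

$$
|u'|^2-|u|^2+\big(\|v'\|^2-\|Kv\|^2\big)-2\operatorname{Im}v^\dagger\Lambda v'=0 .
\tag{A1}
$$

The invertible map $(v,v')\mapsto(Cv+Sv',\,K^2Sv+Cv')$ separately preserves the bracket and the last term.

For $u=0$ the image is $(Wv,W_1v)$. Equation (A1) then gives $\|W_1v\|\le2\|Wv\|$, hence $\|v\|\lesssim\|Wv\|$. This bound is uniform along the path $\tau\ell$, $0\le\tau\le1$, which starts at $W=1$. Therefore $W$ is invertible.

Direct multiplication gives $W^\dagger W_1=W_1^\dagger W$ and $W^\dagger C-W_1^\dagger S=1$. The transformed relation between $(u,v)$ and $(u',v')$ is thus the graph of an operator $U^\ell$ with the same $\Lambda$ and

$$
\psi_0^\ell=\psi_0+i\mathbf b^\dagger W^{-1}S\mathbf a,\quad
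\mathbf a^\ell=(W^\dagger)^{-1}\mathbf a,\quad
\mathbf b^\ell=(W^\dagger)^{-1}\mathbf b,\quad
Y^\ell=W_1W^{-1}.
\tag{A2}
$$

It is an isometry connected continuously to $U$, hence unitary. By construction $(U^\ell)^{\ell'}=U^{\ell+\ell'}$. Writing $\ell$ for $\ell(\Lambda)$, the generator is

$$
\partial_\ell\psi_0=i\mathbf b^\dagger\ell\,\mathbf a,\quad
\partial_\ell\mathbf a=-Y\ell\,\mathbf a,\quad
\partial_\ell\mathbf b=-Y\ell\,\mathbf b,\quad
\partial_\ell Y=\ell K^2-Y\ell Y .
\tag{A3}
$$

Equation (6) means $\psi(x,t)=\psi_0^\ell$ with $\ell=x-\lambda t$. Unitarity gives

$$
T^\dagger\mathbf a=-\psi\mathbf b,\quad T\mathbf b=-\psi^*\mathbf a,\quad
\|\mathbf a\|^2=\|\mathbf b\|^2=1-|\psi|^2,\quad
\mathbf a\mathbf a^\dagger=K^2-Y^2+i[\Lambda,Y].
\tag{A4}
$$

Hence $i\partial_t\psi+\frac12\partial_x^2\psi=\mathbf b^\dagger T^\dagger\mathbf a=(|\psi|^2-1)\psi$, which is Eq. (2).

For finite $N$, Eqs. (A3) and (A4) show that the components of $\mathbf a$ and $\mathbf b$ in the eigenbasis of $\Lambda$ solve the Lax problem

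$$
\partial_xa_j=i\lambda_ja_j+i\psi b_j,\qquad \partial_xb_j=-i\lambda_jb_j-i\psi^*a_j .
$$

Generically $Y\to\pm K$ as $x\to\pm\infty$, and $\partial_xY_{jj}=|a_j|^2$. Thus $|a_j(x)|^2/2\kappa_j$ is the normalized profile of the $j$th bound state.

Finally, $F=-z[\psi+z\mathbf b^\dagger(1-zT)^{-1}\mathbf a]$ solves the Riccati form of the Lax problem, $\partial_xF=i\psi+2i\lambda F+i\psi^*F^2$, with $2\lambda=z+1/z$. For $|\lambda|>1$ it tends to the plane-wave value $-z\psi(\pm\infty)$ at both ends. The field is therefore reflectionless.

## Appendix B: Thermodynamic limit

*Change of measure.* Under the Haar measure, the last $N$ rows of $U$ have the law $\delta(\Xi)\,d\mathbf a\,d\Lambda\,dY$, with $\Xi=\mathbf a\mathbf a^\dagger+TT^\dagger-1$. They fix the first row up to a uniform phase, whose rotations commute with Eq. (A2).

At fixed $\Lambda$, the map $\mathbf a\mapsto\mathbf a^\ell$ has Jacobian $|\det W|^{-2}$. Since $dY^\ell=(W^\dagger)^{-1}dY\,W^{-1}$, the map $Y\mapsto Y^\ell$ has Jacobian $|\det W|^{-2N}$. The two invariants in Eq. (A1) give $\Xi^\ell=(W^\dagger)^{-1}\Xi W^{-1}$, even when $\Xi\neq0$, so the delta function contributes $|\det W|^{2N}$. Thus $dU^\ell=|\det W|^{-2}dU$.

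Equation (A4) also gives $W^\dagger T^\ell=TW^\dagger+i\mathbf a\mathbf a^\dagger S$. Adding to $T$ a term with range $\mathbb C\mathbf a$ does not change $D$, so $D^\ell=|\det W|^{-2}D$.

It follows that $dU/D$ is invariant, and that $\langle F(U^\ell)|\det W|^{-2s}\rangle_N=\langle F\rangle_N$ for any smooth $F$. Differentiating,

$$
\langle\partial_\ell F\rangle_N=2s\,\langle F\operatorname{tr}(\ell Y)\rangle_N .
\tag{B1}
$$

*Limit law.* For Haar-distributed $U$, the parameters in Eq. (8) are independent [13]. The phase $\chi$ is uniform, $\omega$ and $r^2$ have densities proportional to $r_0^{2(N-1)}$ and $r^{2(N-2)}$, and $Z$ is Haar distributed in dimension $N-1$.

Thus $\mu=\sum_jw_j\delta_{\theta_j}$, with weights uniform on the simplex and angles of density proportional to $\Pi=\prod_{j<l}|e^{i\theta_j}-e^{i\theta_l}|^2$. Column operations give $D=r_0^{2N}r^{2(N-1)}\,\Pi\prod_jw_j$. Therefore

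$$
dP_N\propto e^{-\Phi}\,d\chi\;r_0^{2Ns-2}d^2\omega\;r^{2\nu-2}d(r^2)\;
\Pi^{s}\prod_je^{-V(\cos\theta_j)}d\theta_j\;\prod_jw_j^{s-1}\,dw .
\tag{B2}
$$

Without the factor $e^{-\Phi}$, the angles form a circular gas at high temperature. We use two results on this gas from Hardy and Lambert [19], valid for smooth $V$.

1. The empirical measure converges to the minimizer of a strictly convex functional. Its Euler-Lagrange equation, for the density $\varrho/\nu$, is $2\mathcal G\varrho+V+\ln\varrho=\text{const}$, which Eq. (4) satisfies.

2. For smooth odd $F$, the sum $(N-1)^{-1/2}\sum_jF(\theta_j)$ converges, together with its second moment, to a centered Gaussian. The variance is $\nu^{-1}\int Fu\varrho\,d\theta$, where $u+2\mathcal G(\varrho u)=F$. This is their central limit theorem, after the substitution $u=-(\varrho\phi')'/\varrho$ in their covariance operator.

Given the angles, $\mu$ is a Dirichlet process with base measure $s\sum_j\delta_{\theta_j}$, which converges to $\varrho\,d\theta$. The Dirichlet process depends continuously on its base measure [20], so the law of $\mu$ converges to $\mathcal D_\varrho$. Feynman's parameter formula gives

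$$
\Big\langle\Big(\sum_jw_jH(\theta_j)\Big)^{-\nu}\Big\rangle=\prod_jH(\theta_j)^{-s},
$$

and its limit is the identity used in Sec. IV.

The operators $\Lambda$ and $0\oplus\operatorname{Re}Z$ differ by rank at most four. By interlacing, $|\Phi|\lesssim\|V\|_{C^1}$. For polynomial $V$, the function $\Phi$ is a polynomial in $\omega,\bar\omega,r,r'$ and the moments of $\mu$. By approximation it is continuous for every smooth $V$.

The field $\psi(x,t)$ is continuous in these parameters for the same reason, since $W^{-1}$ is a uniform limit of polynomials in $T$ and $T^\dagger$. This proves Eq. (9) and the convergence of the field.

*Stationarity.* The same finite-rank argument gives

$$
\operatorname{tr}(\ell Y)=\sum_j\ell(\cos\theta_j)\sin\theta_j+O(1).
\tag{B3}
$$

Since $\varrho$ is even, the bounded variable $s\operatorname{tr}(\ell Y)$ tends to zero in probability. Let $F$ be a smooth bounded function of finitely many values of the field. By Eq. (B1), the derivative of $\langle F(U^{\tau\ell})\rangle_N$ tends to zero uniformly in $\tau$. Taking $\ell=x-\lambda t$ proves that the limit is homogeneous and stationary.

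## Appendix C: Soliton distribution

By Appendix A, the local density of bound states at the origin is $\langle\sum_j\delta(\lambda-\lambda_j)|a_j|^2/2\kappa_j\rangle$. To compute it, we apply Eq. (B1) to $F=\operatorname{tr}Y$. Equations (A3) and (A4) give $\partial_\ell\operatorname{tr}Y=\mathbf a^\dagger\ell\,\mathbf a$, so

$$
\langle\mathbf a^\dagger\ell\,\mathbf a\rangle_N=2s\,\langle\operatorname{tr}Y\,\operatorname{tr}(\ell Y)\rangle_N .
$$

By Eq. (B3), the right-hand side reduces to a covariance in the circular gas. The weight $e^{-\Phi}/\mathcal Z$ does not affect the limit. Indeed, its average at fixed angles is bounded and tends to one in probability, while the squared normalized sums are uniformly integrable.

Equations (3) and (4) show that $u=\gamma$ solves $u+2\mathcal G(\varrho u)=\sin\theta$. Polarizing the variance formula, we find

$$
\langle\mathbf a^\dagger\ell\,\mathbf a\rangle=2\int_{-\pi}^{\pi}\ell(\cos\theta)\sin\theta\;\gamma\varrho\,d\theta=2\int_{-1}^1\ell\,\kappa f\,d\lambda .
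$$

This holds for all polynomials $\ell$, so the soliton distribution is $f$. The choice $\ell=1$ gives Eq. (10).

## Appendix D: Location of the poles

We write $\psi(x)=\psi_0+i\mathbf b^\dagger\mathcal A(x)^{-1}\mathbf a$, with $\mathcal A(x)=K\coth(Kx)+Y$. Since $\mathcal A(\bar x)=\mathcal A(x)^\dagger$, it suffices to treat the upper half-plane. The group law of Appendix A lets us move the origin to any real point.

*Proof of (a).* The field is analytic near the real axis because $W$ is invertible. For $0<y=\operatorname{Im}x<\pi/2$, the imaginary part of $\kappa\coth\kappa x$ is strictly negative for all $\kappa\in[0,1]$, so $\mathcal A$ is invertible. At $x=iy$ this imaginary part is $-\kappa\cot\kappa y\le-\cot y$. Hence $\|\mathcal A^{-1}\|\le\tan y$.

*Far from a black soliton.* At $x=i\pi/2$ we have $i\mathcal A=M(\Lambda)+iY$, where

$$
M(\lambda)=\kappa\cot(\pi\kappa/2)=\lambda^2h(\lambda).
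$$

The function $h$ is analytic and strictly positive on $[-1,1]$, with $h(0)=\pi/4$.

Suppose that a unit vector $v$ satisfies $\|(M\pm iY)v\|\le\sigma\le1$. Then $v^\dagger Mv\le\sigma$. Hence $\Lambda v$, $Mv$ and $Yv$ have norms $O(\sqrt\sigma)$, and so do $Tv$ and $T^\dagger v$.

Let $\mathbf e_1$ be the first basis vector of $\mathcal H$ in Eq. (8), so that $\mathbf a=r_0\mathbf e_1$. We have $\|T^\dagger v\|^2=1-r_0^2|\mathbf e_1^\dagger v|^2$. Thus $|\omega|\lesssim\sqrt\sigma$, and $v$ equals $\mathbf e_1$ up to a phase and an error $O(\sqrt\sigma)$. It follows that $r\le\|T\mathbf e_1\|\lesssim\sqrt\sigma$.

We have shown that $\|\mathcal A(i\pi/2)^{-1}\|\lesssim\varepsilon^{-2}$. For any fixed $\varepsilon_0$ and all $\varepsilon\ge\varepsilon_0$, the field is therefore analytic and bounded in a fixed disk around $i\pi/2$.

*Near a black soliton.* Let $\varepsilon<\varepsilon_0$ and $x=i\pi/2+\eta$. Equation (8) gives $T=0\oplus Z+O(\varepsilon)$ and

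$$
\Lambda\mathbf e_1=p\,\mathbf e_1+\tfrac r2\mathbf e+O(\varepsilon^2),\qquad
Y\mathbf e_1=qr'\,\mathbf e_1-\tfrac{ir}2\mathbf e+O(\varepsilon^2),\qquad Y_{11}=qr' .
$$

At $\varepsilon=\eta=0$, the block of $i\mathcal A$ orthogonal to $\mathbf e_1$ is multiplication by $M(\cos\theta)+i\sin\theta$. Its modulus is $|\sin\theta/\sin(\frac\pi2\sin\theta)|\ge2/\pi$. This block therefore remains uniformly invertible for small $\varepsilon$ and $\eta$.

The function $\kappa\coth\kappa x$ is even in $\lambda$ and equals $\tanh\eta$ at $\lambda=0$. The Schur complement of $\mathcal A$ on $\mathbf e_1$ is thus

$$
\Sigma(\eta)=\tanh\eta+q+E(\eta),
$$

with $E$ analytic and $O(\varepsilon^2)$ in a fixed disk. By Rouché's theorem, $\Sigma$ has exactly one zero there. It is simple and lies at $\eta_*=-q-E(0)+O(\varepsilon^3)$.

Block inversion then gives $\psi=R/(\eta-\eta_*)+O(1)$. The residue satisfies $|R|=1+O(\varepsilon)$, because $\mathbf a$ and $\mathbf b$ equal $\mathbf e_1$ up to phases and errors $O(\varepsilon)$.

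To compute $E(0)$, we use $M=\Lambda h(\Lambda)\Lambda$ and write $\lambda=\cos\theta$. Up to $O(\varepsilon^3)$,

$$
M_{11}=\frac\pi4p^2+\frac{r^2}4\int h\,d\mu .
$$

Up to $O(\varepsilon^2)$, the off-diagonal column and row of $M+iY$ are the functions $\frac r2(\lambda h+1)$ and $\frac r2(\lambda h-1)$. Hence

$$
iE(0)=\frac\pi4p^2+\frac{r^2}4\int\Big[h-\frac{\lambda^2h^2-1}{M+i\sin\theta}\Big]d\mu+O(\varepsilon^3).
$$

The bracket equals $(1+ih\sin\theta)/(M+i\sin\theta)$. Its real part is $h/(M^2+\sin^2\theta)=4H$. Since $\operatorname{Im}\eta_*=\operatorname{Re}[iE(0)]+O(\varepsilon^3)$, this proves Eq. (12) and (d).

*Proof of (b).* We apply the two cases above at every real origin. This covers a neighborhood of the line $\operatorname{Im}x=\pi/2$ by disks of fixed radius, each containing at most one pole. If the origin is placed at $x_j$, Eq. (12) gives $\varepsilon^2\lesssim u_j$, and the residue estimate follows.

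*Proof of (c).* Place the origin at $x_j$. Then $U$ is within $O(\sqrt u)$ of the operator with $\omega=r=0$, for which $|\psi|=|\tanh x|$. For $\ell=1$, the flow (A3) is polynomial on a bounded set. Gronwall's inequality gives, for real $x$ and some constant $C_0$,

$$
\big||\psi(x)|-|\tanh x|\big|\lesssim\sqrt u\,e^{C_0|x|}.
$$

At $x=x_l-x_j$ we have $|\psi|\lesssim\sqrt u$, by the bound on $\varepsilon$ at the second pole. There $|\tanh x|$ is bounded below, by (b). Hence $|x_l-x_j|\gtrsim\ln(1/u)$.
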